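\documentclass[11pt,reqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\ep}{\epsilon}

\title{Sharp degree sum thresholds for tiling bipartite graphs with $K_{s,s}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G[U,V]$ be a bipartite graph with $|U|=|V|=n$, where $n$ is a large multiple of $s$, and let $\delta_U\le\delta_V$ be the minimum degrees of its parts. Czygrinow and DeBiasio proved that $G$ can be tiled with $K_{s,s}$ if $\delta_U+\delta_V\ge n+3s-5$ and $\delta_U=\Omega(n)$. We replace the second hypothesis by a constant lower bound on $\delta_U$, which is optimal up to a factor polynomial in $s$. We answer one of their questions by showing that $n+3s-6$ suffices when $s\ge3$ and $\delta_U<\delta_V$. We also determine the exact threshold when $\delta_V/\delta_U$ is close to $\rho$, for all but finitely many $\rho>1$. It is an explicit step function of $\rho$, equal to $n+(2+1/\rho)s-2\sqrt{(1+1/\rho)s}+O_\rho(1)$. With no assumption on $\delta_U$, the threshold lies between $n+e^{0.278s}$ and $n+e^{0.368s}$ for large $s$.
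\end{abstract}

\section{Introduction}

Throughout, $s\ge2$ and $G[U,V]$ is a bipartite graph with $|U|=|V|=n=ms$. We say that $G$ can be \emph{tiled} if it contains $m$ vertex disjoint copies of $K_{s,s}$. Write $\delta_U$ and $\delta_V$ for the smallest degrees in $U$ and in $V$. The minimum degree which forces a tiling was found by Zhao.

\begin{theorem}[Zhao \cite{Z}]
Let $m$ be large in terms of $s$. If $m$ is even and $\delta(G)\ge \frac n2+s-1$, or if $m$ is odd and $\delta(G)\ge\frac{n+3s}2-2$, then $G$ can be tiled. Both bounds are best possible.
\end{theorem}

Similar results are known for $K_{s,t}$ \cite{HS,CDnote} and for general bipartite tiles \cite{BZ}. Conditions on $\delta_U+\delta_V$ were studied for $2$-factors by Czygrinow, DeBiasio and Kierstead \cite{CDK}. For $K_{s,s}$, the best result that we know of is the following.

\begin{theorem}[Czygrinow, DeBiasio \cite{CD}]\label{CDthm}
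Let $0<\lambda<\frac12$ and let $m$ be large in terms of $s$ and $\lambda$. If $\delta_V\ge\delta_U\ge\lambda n$ and $\delta_U+\delta_V\ge n+3s-5$, then $G$ can be tiled.
\end{theorem}

Still assuming $\delta_U\ge\lambda n$, they lowered the bound to $n+2s-\lceil2\sqrt s\rceil+d$ when $\delta_V/\delta_U$ is at least about $s-d$, where $0\le d\le s-\lceil2\sqrt s\rceil+1$. They showed that this is tight for $d=0$. They also found graphs with constant $\delta_U$ and degree sum $n+s^{s^{1/3}}$ which cannot be tiled. Their paper leaves three problems open. Does $n+3s-6$ suffice when $\delta_U<\delta_V$? What is the threshold for intermediate values of $\delta_V/\delta_U$? What happens when $\delta_U=o(n)$? We address all three. The right lower bound on $\delta_U$ turns out to be a Zarankiewicz number.

\begin{definition}
Let $Z(s)$ be the least positive integer $N$ such that, for each $1\le k\le s$, every bipartite graph $F[A,B]$ with $|A|,|B|\ge N$ and $\deg(v)\ge k|A|/s$ for all $v\in B$ contains a $K_{k,s}$ with $k$ vertices in $A$. Let $\delta_0(s)=(20s^2)^{96}Z(s)$.
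\end{definition}

We will see that $s\le Z(s)\le\lceil2s^2e^{s/e}\rceil$. Our first result answers the first question.

\begin{theorem}\label{main1}
For every $s\ge3$ there is $m_0$ such that if $m\ge m_0$, $\delta_V>\delta_U\ge\delta_0(s)$ and
\[\delta_U+\delta_V\ge n+3s-6,\]
then $G$ can be tiled.
\end{theorem}

By \cite[Proposition 1.10]{CD}, $n+3s-7$ is not enough. To describe the threshold for a given ratio $\delta_V/\delta_U$ we need a definition.

\begin{definition}
Let $\rho>1$. A \emph{$\rho$-barrier} is a tuple of integers $(p,q,P,Q,y,w)$ with $0\le p\le P<s$, $0\le q\le Q<s$ and $y,w\ge1$ such that $\rho q\le P$, $p\le\rho Q$ and
\begin{equation}\label{block}
(s-P)y+w>s,\qquad (s-Q)w+y>s.
\end{equation}
Its \emph{value} is $s+p+q-y-w$, and $f_s(\rho)$ is one more than the largest value of a $\rho$-barrier. The barrier \emph{fits} $(n,d_1,d_2)$ if some multiple $L$ of $s$ satisfies
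\begin{equation}\label{fit}
d_1\le L+s-w+p,\qquad d_2\le n-L-y+q.
\end{equation}
The ratios $i/j$ with $1\le j<i\le s-1$ are called \emph{critical}.
\end{definition}

The set of $\rho$-barriers changes only at critical ratios. Note that \eqref{fit} implies $d_1+d_2<n+f_s(\rho)$.

\begin{theorem}\label{main2}
For every $s\ge2$ there are $C$ and $m_0$ such that the following holds for $m\ge m_0$. Let $\delta_0(s)\le d_1<d_2\le n$ be integers with $d_1+d_2\ge n$, $d_2-d_1\ge Cn^{1-1/(s-1)}$, and $|d_2-\rho d_1|>C$ for every critical $\rho$. Then there is a graph with $\delta_U\ge d_1$ and $\delta_V\ge d_2$ which cannot be tiled if and only if some $(d_2/d_1)$-barrier fits $(n,d_1,d_2)$.
\end{theorem}

Taking equality in \eqref{fit}, we see that for every non-critical $\rho>1$ the condition $\delta_U+\delta_V\ge n+f_s(\rho)$ is sufficient and best possible when $\delta_V/\delta_U=\rho+o(1)$.

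\begin{proposition}\label{values}
\textup{(i)} If $s\ge3$, then $f_s(\rho)\le3s-6$ for all $\rho>1$.

\textup{(ii)} If $\rho>s-1$, then $f_s(\rho)=2s-\lceil2\sqrt s\rceil$.

\textup{(iii)} For fixed $\rho>1$ we have $f_s(\rho)=(2+1/\rho)s-2\sqrt{(1+1/\rho)s}+O_\rho(1)$.
\end{proposition}

For fixed $\rho$ and large $s$, the earlier upper bound was $3s-5$. The next theorem has no condition on critical ratios, and shows how the threshold falls as $\delta_V-\delta_U$ grows. Its case $t=s-1$ gives the ``only if'' part of Theorem \ref{main2}.

\begin{theorem}\label{main3}
For all $s>t\ge1$ there are $C$ and $m_0$ such that the following holds for $m\ge m_0$. Suppose that $\delta_U\ge d_1\ge\delta_0(s)$, $\delta_V\ge d_2\ge d_1+Cn^{1-1/t}$ and $d_1+d_2\ge n$, with $d_1,d_2$ integers. If $G$ cannot be tiled, then
\begin{itemize}
\item[\textup{(a)}] a $\rho$-barrier fits $(n,d_1,d_2)$ for some $\rho>1$ with $|d_2-\rho d_1|\le C$, or
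\item[\textup{(b)}] $t\le s-2$ and $d_1+d_2\le n+3s-2t-5$.
\end{itemize}
\end{theorem}

When $s$ is large in terms of $t$, the bound in (b) is attained until $\delta_V-\delta_U$ reaches the order at which the case $t+1$ applies.

\begin{proposition}\label{sparse}
Let $t\ge1$ and $s\ge t!+2$. There is $\ep>0$ such that for large $m$ and every $D\equiv n-s-1\pmod{2s}$ with $2s\le D\le\ep n^{1-1/(t+1)}$, some graph with $\delta_V-\delta_U=D$ and $\delta_U+\delta_V=n+3s-2t-5$ cannot be tiled.
\end{proposition}

Finally, let $\sigma(s)$ be the least integer such that $\delta_U+\delta_V\ge n+\sigma(s)$ alone forces a tiling for all large $m$. The results of \cite{CD} do not show that $\sigma(s)$ is finite.

\begin{theorem}\label{main4}
We have $Z(s)/(4s^2)-2<\sigma(s)\le\delta_0(s)$. In particular, $e^{0.278s}\le\sigma(s)\le e^{0.368s}$ for large $s$.
\end{theorem}

Since $\delta_U\ge\delta_U+\delta_V-n$, the lower bound also shows that the hypothesis $\delta_U\ge\delta_0(s)$ above is optimal up to a factor $s^{O(1)}$.

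Our proofs follow the scheme of \cite{Z,CD}, in which a nearly extremal graph is split in two and stars are used to move vertices between the halves. We quote the non-extremal case from \cite{CD} and give a new treatment of the extremal case. Small $\delta_U$ needs a different argument, which is in Section \ref{small}.

\section{Extremal Examples}

\subsection{Tightness when $\delta_V-\delta_U$ is large}\label{construction}

The following construction extends that of \cite[Proposition 1.11]{CD}, which corresponds to $q=0$ and $w=1$.

\begin{proof}[Proof of the ``if'' part of Theorem \ref{main2}]
Take a $(d_2/d_1)$-barrier and $L$ as in \eqref{fit}. Partition $U=U_1\cup U_2$ and $V=V_1\cup V_2$ so that $|U_1|=N_1:=L+y$ and $|V_2|=N_2:=n-L-s+w$. By \eqref{fit} and $d_1+d_2\ge n$ we have $|N_i-d_i|\le2s$. We may assume $C\ge4s^2$, so $|jd_2-id_1|\ge4s^2$ for all $1\le i,j<s$. Hence $qN_2\le PN_1$ and $pN_1\le QN_2$.

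Put $\max\{pN_1,qN_2\}$ edges between $U_1$ and $V_2$, with the degrees in each set as equal as possible. This gives a multigraph $H$ whose degrees lie in $[p,P]$ on $U_1$ and in $[q,Q]$ on $V_2$. We can make $H$ simple and $K_{2,2}$-free by switching. Indeed, as $N_1>4s^4$, for any edge $uv$ there is an edge $u'v'$ at distance more than $3$ from it. Replacing these two by $uv'$ and $u'v$ creates no parallel edges, and in a simple graph it creates no $4$-cycle. So we may remove first the parallel edges and then the $4$-cycles.

Let $G[U_1,V_2]=H$ and let the other three pairs $G[U_i,V_j]$ be complete. By \eqref{fit}, $\delta_U\ge d_1$ and $\delta_V\ge d_2$. Suppose that $G$ has a tiling. A copy which meets both $U_1$ and $V_2$ meets $H$ in a star, so the copies can be divided into two families as follows. In the first family, $r_2$ copies have one vertex in $V_2$ and at most $Q$ in $U_1$, and the others avoid $V_2$. In the second, $r_1$ copies have one vertex in $U_1$ and at most $P$ in $V_2$, and the others avoid $U_1$. If the first family has $r$ members, then
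\[L+y\le rs-(s-Q)r_2+r_1,\qquad n-L-s+w\le n-rs-(s-P)r_1+r_2.\]
If $rs=L-js$ with $j\ge0$, then $y+js\le r_1-r_2$, and so
\[(s-P)(y+js)\le(s-P)r_1-r_2\le(j+1)s-w.\]
This gives $(s-P)y+w\le s$. Otherwise $rs=L+s+js$ with $j\ge0$, and in the same way $(s-Q)w+y\le s$. Both contradict \eqref{block}.
\end{proof}

\subsection{Tightness when $\delta_V-\delta_U$ is sublinear}

Here we adapt the examples of \cite{Z} and \cite[Proposition 1.10]{CD}.

\begin{proof}[Proof of Proposition \ref{sparse}]
Let $L=(n-s-1-D)/2$, $y=w=1$, $p=P=Q=s-t-1$ and $q=p-1$. With $N_1,N_2$ as above, $N_2-N_1=D+1=o(n)$, so $qN_2\le pN_1<QN_2$. Build $G$ as in Section \ref{construction}, except for $G[U_2,V_1]$.

For each prime $r$, the projective norm graph \cite{ARS} has $r^t(r-1)$ vertices, minimum degree at least $r^t-2$, and no $K_{t+1,t!+1}$. Choose $r$ so that its order is at least $2n$ and is $O(n)$. Let $G[U_2,V_1]$ be the graph between two random disjoint vertex sets of the right sizes. By Chernoff's bound we may assume that each vertex of $V_1$ has $\Omega(n^{1-1/(t+1)})\ge D+2s$ neighbors in $U_2$. Then $\delta_U=L+2s-t-2$ and $\delta_V=n-L+s-t-3$, as required.

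A copy of $K_{s,s}$ meeting both $U_1$ and $V_2$ would meet $H$ in a star with at most $s-t-1$ leaves. It would therefore contain a $K_{t+1,s-1}$ in $G[U_2,V_1]$, which is impossible. So a tiling would need $\lceil N_1/s\rceil+\lceil N_2/s\rceil=m+1$ copies.
\end{proof}

\subsection{The values of barriers}

\begin{proof}[Proof of Proposition \ref{values}]
(i) If $P=0$, the value is at most $s-2$. Otherwise $q\le P-1$. If $P\le s-2$, the value is then at most $s+2P-3\le3s-7$. If $P=s-1$, then $y+w\ge s+1$ and the value is at most $2s-4$. For $s\ge3$ all three bounds are at most $3s-7$.

(ii) Here $q=0$. Let $x=s-P$. By \eqref{block}, $x(y+w-1)\ge s$, so $x+y+w-1\ge\lceil2\sqrt s\rceil$ and the value is at most $2s-1-\lceil2\sqrt s\rceil$. For equality, take $x\le y$ as equal as possible with $x+y=\lceil2\sqrt s\rceil$, and put $p=P=s-x$ and $Q=w=1$.

(iii) With $x=s-P$ we have $y+w>s/x$, so the value is less than
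\[s+(1+1/\rho)(s-x)-s/x\le(2+1/\rho)s-2\sqrt{(1+1/\rho)s}.\]
For large $s$ this is attained up to $O_\rho(1)$ by $x=\lceil\sqrt{s/(1+1/\rho)}\rceil$, $p=P=s-x$, $q=\lfloor p/\rho\rfloor$, $Q=\lceil p/\rho\rceil$, $y=\lceil s/x\rceil$ and $w=\lceil2\rho/(\rho-1)\rceil$.
\end{proof}

\section{Non-extremal Case}

We use the following form of \cite[Theorem 3.1]{CD}, whose proof adapts a regularity argument from \cite{Z}.

\begin{theorem}[Czygrinow, DeBiasio \cite{CD}]\label{stability}
Let $\alpha,\lambda>0$ and let $m$ be large in terms of $s$, $\alpha$ and $\lambda$. If $\delta(G)\ge\lambda n$ and $\delta_U+\delta_V\ge n$, then either $G$ can be tiled or there are nonempty $X\subseteq U$ and $Y\subseteq V$ with $|X|+|Y|=n$ and $e(X,Y)\le\alpha|X||Y|$.
\end{theorem}

We also need two standard facts.

\begin{fact}[K\H{o}v\'ari, S\'os, Tur\'an \cite{KST}]\label{kst}
For $1\le t\le s$ there is $C$ such that every bipartite graph with parts of size at most $n$ and at least $Cn^{2-1/t}$ edges contains a $K_{t,s}$ with its $t$ vertices in a prescribed part.
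\end{fact}

\begin{fact}\label{dense}
A bipartite graph with two parts of size $N$, where $s\mid N$, can be tiled if every vertex has at most $N/(2s)$ non-neighbors in the other part.
\end{fact}

\begin{proof}
Split one part into $s$-sets. Each $s$-set is complete to at least half of the other part, and each vertex of the other part is complete to at least half of the $s$-sets. By Hall's theorem we can assign $s$ private common neighbors to each $s$-set.
\end{proof}

\section{Extremal Case}

From now on $\lambda=1/(20s^2)$. Proposition \ref{smallprop} below proves Theorem \ref{main3} when $d_1\le\lambda n$. In this section we prove the rest of Theorem \ref{main3}, and Theorem \ref{main1}, by contradiction. So we consider a sequence of graphs $G$ which cannot be tiled, with $s$ fixed, $n\to\infty$ and
\[\delta_U\ge d_1\ge\lambda n,\qquad\delta_V\ge d_2>d_1,\qquad d_1+d_2\ge n.\]
Put $D=d_2-d_1$. Asymptotic notation and the word \emph{bounded} refer to this sequence. We pass to subsequences freely. Thus each of the countably many integer parameters that we consider may be assumed to be eventually constant or to tend to $\pm\infty$. A \emph{copy} is a copy of $K_{s,s}$, and a \emph{$k$-star} is a star with $k$ leaves.

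\subsection{Pre-processing}

A \emph{split} consists of partitions $U=U_1\cup U_2$ and $V=V_1\cup V_2$ into four \emph{classes}. We call $U_i\cup V_i$ \emph{side $i$}, and we say that $U_i$ and $V_{3-i}$ \emph{face} each other. The \emph{inner degree} and the \emph{cross degree} of a vertex count its neighbors on its own side and on the other side. A vertex on side $i$ \emph{misses} its non-neighbors in the opposite class of side $i$. A split is \emph{good} if
\begin{itemize}
\item for $i=1,2$ we have $|U_i|=\Omega(n)$ and $|V_i|=|U_i|+o(n)$, and $G[U_i,V_i]$ has $o(n^2)$ non-edges;
\item the least inner degree tends to infinity, and all but $O(1)$ vertices have inner degree $\Omega(n)$.
\end{itemize}

\begin{lemma}\label{onevertex}
In a good split, suppose that the number of neighbors of a vertex $z$ on side $i$ tends to infinity. Then $z$ lies in a copy whose other vertices are on side $i$ and avoid any given bounded set.
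\end{lemma}

\begin{proof}
Take a bounded number of permitted neighbors of $z$ on side $i$ whose inner degrees sum to at least $2sn$. Then $\Omega(n)$ vertices on side $i$ are adjacent to at least $s$ of them. So some $s$ of them have $\Omega(n)$ common neighbors there.
\end{proof}

\begin{lemma}\label{finish}
A graph with a good split in which $|U_i|=|V_i|\equiv0\pmod s$ for $i=1,2$ can be tiled.
\end{lemma}

\begin{proof}
Work inside one side. Cover the $O(1)$ vertices of small inner degree using Lemma \ref{onevertex}. For some $\ep=o(1)$, all but $\ep n$ of the remaining vertices miss at most $\ep n$ vertices. The exceptions have inner degree $\Omega(n)$, so we can greedily cover them by disjoint copies, each containing one exception. Fact \ref{dense} applies to what is left.
\end{proof}

List a class $X$ in order of decreasing cross degree. For fixed $j$, call its $j$th vertex \emph{heavy} if the cross degree of that vertex tends to infinity. Let $h(X)\in\{0,1,\dots,\infty\}$ be the number of such $j$. If $h(X)<\infty$, then the set $X^\circ$ of the other vertices of $X$ has bounded maximum cross degree. A split stays good when we delete boundedly many vertices, or move boundedly many heavy vertices to the other side.

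\begin{lemma}\label{pre}
There is a good split with $|U_i|=d_i+O(1)$ and $|V_i|=d_i+O(1)$ for $i=1,2$.
\end{lemma}

\begin{proof}
Theorem \ref{stability} gives $X,Y$ with $|X|+|Y|=n$ and $e(X,Y)=o(|X||Y|)$. By averaging, $|X|\le n-d_2+o(n)$ and $|Y|\le n-d_1+o(n)$. Hence $|X|=d_1+o(n)$ and $|Y|=d_2+o(n)$. Let $U_1=X$ and $V_2=Y$. The degrees in $X$ and $Y$ show that each $G[U_i,V_i]$ has $o(n^2)$ non-edges. Move the $o(n)$ vertices of inner degree less than $\lambda n/3$ across. Now all inner degrees are at least $\lambda n/4$. The rest of the argument treats the sides alike, so assume $k:=|V_1|-|U_1|\ge0$.

Let $\eta=\lambda/(16s)$. While $k>0$ and some vertex of $U_2\cup V_1$ has cross degree at least $\eta n$, move that vertex across. Each move lowers $k$ by one, so there are $o(n)$ moves and all inner degrees stay $\Omega(n)$.

Suppose that still $k\to\infty$. Then $F=G[U_2,V_1]$ has maximum degree less than $\eta n$. If $u\in U_2$ and $v\in V_1$ miss $\bar u$ and $\bar v$ vertices, then $\deg(u)+\deg(v)\ge n$ gives
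\[\deg_F(u)+\deg_F(v)\ge k+\bar u+\bar v.\]
So every vertex of $F$ misses fewer than $2\eta n$ vertices. Also one part of $F$ has minimum degree at least $k/2$, so $e(F)\ge k\lambda n/4$. Deleting at most $k$ $s$-stars destroys at most $k(s+1)\eta n\le k\lambda n/8$ edges, and leaves more than $sn$. Fix a multiple $L$ of $s$ in $[|U_1|,|V_1|]$. We can greedily choose $k$ disjoint $s$-stars in $F$, with $L-|U_1|$ centers in $U_2$ and $|V_1|-L$ centers in $V_1$. Extend them to disjoint copies, each on the side of its leaves. After deleting these $o(n)$ copies, Lemma \ref{finish} tiles the rest, a contradiction.

So $k$ is bounded. The cross degrees in $U_1$ are at least $d_1-|V_1|$, and those in $V_2$ are at least $d_2-|U_2|$. If either number tends to infinity, then $G[U_1,V_2]$ keeps superlinearly many edges after any bounded set is deleted, so $h(U_1)=h(V_2)=\infty$. The same holds with the sides exchanged. If all four classes had $h=\infty$, we could move heavy vertices and apply Lemma \ref{finish}. So after renaming the sides, $d_1-|V_1|$ and $d_2-|U_2|$ are bounded above. Their sum is at least $-|k|$, so both are bounded, and the lemma follows.
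\end{proof}

Fix such a split. A vertex of $U_1\cup V_2$ with cross degree $r$ misses at most $r+O(1)$ vertices.

\subsection{Idea of the Proof}

We try to make $|U_1|$ and $|V_1|$ equal to the same multiple of $s$ in a bounded number of steps. A step either moves a heavy vertex or \emph{sets aside} a copy on side $i$. The latter means that all vertices of the copy are counted on side $i$ and are not touched again. If we succeed, then Lemma \ref{finish} tiles the vertices outside these copies, and we say that we are done. Whenever there are unboundedly many ways to complete a copy, we avoid the boundedly many vertices needed in other steps.

A \emph{transfer from} a class $X$ is a copy with one vertex in $X$ and all its other vertices on the other side. Setting it aside there moves one vertex out of $X$. Call $X$ \emph{free} if the maximum number of disjoint transfers from $X$ tends to infinity. By Lemma \ref{onevertex}, a class which is not free has $h(X)<\infty$. Define
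\[
u^-=\begin{cases}-\infty&\text{if $U_1$ is free,}\\|U_1|-h(U_1)&\text{otherwise,}\end{cases}\qquad
u^+=\begin{cases}+\infty&\text{if $U_2$ is free,}\\|U_1|+h(U_2)&\text{otherwise,}\end{cases}
\]
and define $v^-,v^+$ in the same way. Let $J_U=[u^-,u^+]$ and $J_V=[v^-,v^+]$. Moving heavy vertices does not change these intervals. We can give $|U_1|$ and $|V_1|$ any values in $J_U$ and $J_V$ at bounded distance from their present ones. Therefore
\begin{equation}\label{nomultiple}
J_U\cap J_V\text{ contains no multiple of }s.
\end{equation}

\subsection{Case $D\to\infty$}

\begin{proof}[Proof of Theorem \ref{main3} for $d_1\ge\lambda n$]
If no $C$ and $m_0$ work, then we obtain a sequence as above in which $D/n^{1-1/t}\to\infty$, (b) fails, and (a) eventually fails for each fixed $C$. We may assume that $D=o(n)$ or $D=\Omega(n)$. In the second case we may take $t=s-1$.

Every vertex of $V_1$ has cross degree at least $D-O(1)$. So $G[U_2,V_1]$ keeps $\Omega(Dn)$ edges after any bounded set is deleted, and $U_2$ and $V_1$ are free. By \eqref{nomultiple}, $U_1$ and $V_2$ are not free. Move their heavy vertices across. Then $H=G[U_1,V_2]$ has bounded maximum degree, and each of its vertices misses $O(1)$ vertices. Write
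\[|U_1|=L+y,\qquad|V_1|=L+s-w,\]
where $s\mid L$ and $1\le y\le s$. By \eqref{nomultiple}, $w\ge1$. Let $p$ and $q$ be the minimum degrees of $H$ on $U_1$ and on $V_2$. Then \eqref{fit} holds.

Let $P$ be the largest integer such that the number of vertices of $U_1$ with degree at least $P$ in $H$ tends to infinity. Define $Q$ in the same way for $V_2$. Then $H$ has unboundedly many disjoint $P$-stars centered in $U_1$, and unboundedly many disjoint $Q$-stars centered in $V_2$. As these classes are not free, $P,Q<s$. Clearly $p\le P$ and $q\le Q$. Counting the edges of $H$ gives
\begin{equation}\label{count}
qd_2\le Pd_1+O(1),\qquad pd_1\le Qd_2+O(1).
\end{equation}
The positive numbers $\rho$ with $\rho q\le P$ and $p\le\rho Q$ form a nonempty interval. By \eqref{count} it contains some $\rho$ with $|d_2-\rho d_1|=O(1)$, and $\rho>1$ since $D\to\infty$. As (a) fails, one of the inequalities in \eqref{block} fails.

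Suppose that $(s-P)y+w\le s$ and $s-P\le t$. By Fact \ref{kst}, a $P$-star centered in $U_1$ extends to a copy with $s-P$ vertices in $V_1$ and $s-1$ in $U_2$, since we need only avoid a bounded set. Delete $y$ disjoint copies of this kind. Then $|U_1|=L\le|V_1|$, and we are done because $V_1$ is free. Similarly, if $(s-Q)w+y\le s$ and $s-Q\le t$, we delete $w$ disjoint copies which extend $Q$-stars by $s-Q$ vertices of $U_2$ and $s-1$ of $V_1$. Then $|U_1|\le|V_1|=L+s-ws$, and we are done because $U_2$ is free.

If the first inequality in \eqref{block} fails, we therefore have $1\le P\le s-t-1$. If the second fails, then $1\le Q\le s-t-1$. In either case $t\le s-2$, so $D=o(n)$. Recall that $d_1+d_2-n\le s+p+q-y-w$.

In the first case, \eqref{count} gives $q<P$, so $d_1+d_2-n\le s+2P-3\le3s-2t-5$. In the second case, \eqref{count} and $D=o(n)$ give $p\le Q$. If $y+w\ge3$, then $d_1+d_2-n\le s+2Q-3\le3s-2t-5$. Finally, if $y=w=1$ and the first inequality holds, then $P=p=q=0$ and $d_1+d_2-n\le s-2\le3s-2t-5$. So (b) holds, a contradiction.
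\end{proof}

\subsection{Case $D=O(1)$}

We now prove Theorem \ref{main1}. By Theorem \ref{main3} with $t=1$ and Proposition \ref{values}(i), $\delta_V-\delta_U$ is bounded in any sequence of counterexamples. Take $d_1=\min\{\delta_U,\lfloor(n+3s-7)/2\rfloor\}$ and $d_2=n+3s-6-d_1$. Then $d_2\le\delta_V$ and
\[1\le D=O(1),\qquad 2d_2-n=D+3s-6,\qquad D\equiv(m+1)s\pmod2.\]
All four classes have size $n/2+O(1)$, so the two sides now play the same role. Any vertex of cross degree $r$ misses at most $r+O(1)$ vertices. If $X$ is not free, then each vertex of the facing class has at least $r(X)$ neighbors in $X^\circ$, where
\[r(U_1)=u^--n+d_2,\quad r(U_2)=d_2-u^+,\quad r(V_1)=v^--n+d_1,\quad r(V_2)=d_1-v^+.\]
Call a facing pair $X,Y$ \emph{tight} if $h(X),h(Y)<\infty$ and all but $O(1)$ vertices of $G[X^\circ,Y^\circ]$ have degree exactly $s-1$. Neither class of a tight pair is free.

\begin{claim}\label{tight}
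If $X$ is not free, then $r(X)\le s-1$. If equality holds, then $X$ and the facing class $Y$ form a tight pair.
\end{claim}

\begin{proof}
As $e(X,Y)=O(n)$, only $O(1)$ vertices of $Y$ have cross degree above $n/(4s)$. Let $T$ be the bounded set formed by these vertices, the heavy vertices of $X$, and a maximal family of disjoint transfers from $X$. Any $s$ vertices of $Y\setminus T$ have $\Omega(n)$ common neighbors on their side. So each vertex of $X\setminus T$ has at most $s-1$ neighbors in $Y\setminus T$, and
\[r(X)|Y\setminus T|\le e(X^\circ,Y\setminus T)\le(s-1)n/2+O(1).\]
Thus $r(X)\le s-1$. If $r(X)=s-1$, then the two bounds differ by $O(1)$. So the degrees in $G[X^\circ,Y\setminus T]$ are bounded, and all but $O(1)$ of them equal $s-1$. The claim follows.
\end{proof}

Suppose that $U_1$ and $V_2$ have no heavy vertices, and that $v\in V_2$ has a set $S$ of $s-1$ neighbors in $U_1$. If a neighbor $u\in U_2$ of $v$ has $s-1$ neighbors in $V_1$ which are complete to $S$, then these vertices form a copy. We call it a \emph{double transfer}, since setting it aside on side 1 moves both $u$ and $v$. The vertices of $S\cup\{v\}$ miss $O(1)$ vertices. So any heavy neighbor of $v$ in $U_2$ can serve as $u$. A suitable $u$ also exists if there are unboundedly many disjoint $(s-1)$-stars from $U_2$ to $V_1$, in particular if $U_2$ is free or $U_2,V_1$ is tight.

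\begin{claim}\label{double}
Suppose that $U_1,V_2$ is tight and has no heavy vertices. For fixed $i\le j\le u^+-|U_1|$, we can move $j$ vertices of $U_2$ and $i$ vertices of $V_2$ to side 1.
\end{claim}

\begin{proof}
All but $O(1)$ vertices $v\in V_2$ have $s-1$ neighbors in $U_1$ outside any given bounded set. In particular, each heavy vertex of $U_2$ is adjacent to such a $v$, since its inner degree tends to infinity. Whether or not $U_2$ is free, we can therefore make $i$ of the $j$ moves by disjoint double transfers.
\end{proof}

By Claim \ref{tight}, $J_U$ contains $[n-d_2+s-1,d_2-s+1]$, an interval with center $n/2$ and length $D+s-4\ge0$. By \eqref{nomultiple}, after possibly exchanging the sides, one of the following three cases holds. In each of them $L$ is a multiple of $s$.

\medskip\noindent\textbf{Case 1.} \emph{$J_U$ contains no multiple of $s$.}

Then $m$ is odd and $D<4$, so $D=2$. Write $n=2L+s$. We have $J_U=[L+1,L+s-1]$, $d_1=L+2s-4$ and $r(U_1)=r(U_2)=s-1$. Both facing pairs are tight, $|U_1^\circ|=|U_2^\circ|=L+1$, and the set $U_0$ of heavy vertices of $U$ has size $s-2$. A vertex of $V$ with exactly $s-1$ neighbors in $U_i^\circ$ is complete to $U\setminus U_i^\circ$. For $i=1,2$, choose $u_i\in U_i^\circ$ with $s-1$ neighbors of this kind in $V_{3-i}^\circ$. All these neighbors are complete to $U_0\cup\{u_1,u_2\}$.

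Suppose that $L+j\in J_V$ for some $1\le j\le s-1$. Move heavy vertices so that $|V_1|=L+j$, and delete a copy on $U_0\cup\{u_1,u_2\}$ which has $j$ vertices in $V_1$. Then Lemma \ref{finish} applies.

Otherwise, by symmetry, $v^+\le L$. Then $2s-4\le r(V_2)\le s-1$, so $s=3$ and $v^+=L$. Each of the $L+3$ vertices of $V_2^\circ$ has at least two neighbors in $U_1^\circ$. So some vertex of $U_1^\circ$ has three neighbors in $V_2^\circ$, and hence there is a transfer from $U_1$. Using it and moving heavy vertices, we reach $|U_1|=|V_1|=L$.

\medskip\noindent\textbf{Case 2.} \emph{$L,L+s\in J_U$ and $J_V\subseteq(L,L+s)$.}

Let $w_1=v^--L$ and $w_2=L+s-v^+$, so that $w_1+w_2\le s$. For $v\in V_i^\circ$, the set $N(v)\triangle U_i$ has bounded size. By the sunflower lemma \cite{ER}, there is $W_i\subseteq V_i^\circ$ with $|W_i|\to\infty$ for which these sets consist of a common kernel $R_i$ and pairwise disjoint petals. We may assume that every petal of $W_i$ has the same number $x_i$ of vertices in $U_{3-i}$. We may also assume that all petals avoid $R_1\cup R_2$ and the heavy vertices of every class which is not free.

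Let $A=(U_1\triangle R_1)\cap(U_2\triangle R_2)$. Then $A\subseteq R_1\cup R_2$, so $A$ is complete to $W_1\cup W_2$. Each $v\in W_i$ has $x_i$ neighbors in its petal, and each of them is adjacent to all but at most one vertex of $W_{3-i}$. Since $V_i$ is not free, $e_i:=s-x_i\ge1$. Put $E=e_1+e_2$. From $|U_i\triangle R_i|\ge d_2-x_i$ we get
\[|A|\ge2d_2-n-x_1-x_2=s+D+E-6.\]

If $|A|\ge s$, take one copy with $s$ vertices in $A$, $w_1$ in $W_1$ and $s-w_1$ in $W_2$. If $w_1e_1\le|A|<s$, take $w_1$ disjoint copies, each formed by a vertex of $W_1$, its $x_1$ petal neighbors, $e_1$ vertices of $A$ and $s-1$ vertices of $W_2$. In either case, set the copies aside on side 2. This lowers $v^-$ to $L$, lowers $u^+$ by at most $s$, and does not raise $u^-$. So we can reach $|U_1|=|V_1|=L$. Symmetrically, we reach $L+s$ if $w_2e_2\le|A|<s$.

So $|A|<s$, which gives $E\le5-D\le4$, and $w_ie_i>|A|$ for $i=1,2$. Hence
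\[s\ge w_1+w_2\ge(s+D+E-5)\Big(\frac1{e_1}+\frac1{e_2}\Big)\ge\frac{4(s+D+E-5)}E,\]
and so $(4-E)(s-4)+4(D-1)\le0$. If $s\ge4$, then $D=1$ and equality holds throughout, so $w_1=w_2=s/2$. This is impossible, because $D=1$ forces $s$ to be odd.

So $s=3$, and again $D=1$. Then $m$ is even, $d_1=n/2+1$ and $n/2\notin J_V$. By symmetry $v^+\le n/2-1$, so $r(V_2)\ge2$ and $U_1,V_2$ is tight. Move the heavy vertices out of these two classes. Then $|U_1|=u^-\le L$ and $|V_1|=L+s-w_2$, and Claim \ref{double} lets us raise both to $L+s$.

\medskip\noindent\textbf{Case 3.} \emph{$L<u^-\le L+s\le u^+$ and $v^+<L+s$.}

Move the heavy vertices out of $U_1$ and $V_2$. Write $|U_1|=L+y$ and $|V_1|=L+s-w$, where $1\le y\le s$ and $w\ge1$. Let $p=r(V_2)$ and $q=r(U_1)$. Then $p,q\le s-1$ and
\[p+q=2s-6+y+w,\qquad|V_2|-|U_1|=D+p-q,\qquad d_2-|U_1|=D+3s-6-q.\]
Also $|V_2|-|U_1|\equiv w-y\pmod s$.

\smallskip\textbf{Case 3.1.} $\max\{p,q\}=s-1$. Then $U_1,V_2$ is tight. If $w\le s-y$, we reach $L+s$ by Claim \ref{double}. Otherwise $s<y+w\le4$, so $s=3$, $y+w=4$ and $p=q=2$. As $|V_2|>|U_1|$, some vertex of $U_1$ has three neighbors in $V_2$, which gives a transfer from $U_1$. If $y=1$, this transfer alone makes $|U_1|=|V_1|=L$. Otherwise, this transfer and $w$ double transfers make both sizes $L+3$. To see that the double transfers exist, note that $u^+-|U_1|\ge D-1$. If $y=w=2$, then $3\mid D$, so $u^+-|U_1|\ge2$. If $w=1$, then either $u^+-|U_1|\ge1$, or $r(U_2)=D+1\ge2$ and $U_2,V_1$ is tight.

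\smallskip\textbf{Case 3.2.} $p=q=s-2$ and $y=w=1$. Then $D=|V_2|-|U_1|$ is a positive multiple of $s$. If some $v\in V_2$ has $s$ neighbors in $U_1$, we transfer it and reach $L+s$. Suppose that some $v\in V_2$ has exactly $s-1$. Then $v$ misses at most one vertex. Since $U_2$ is free or has at least $s-1\ge2$ heavy vertices, $v$ lies in a double transfer, and again we reach $L+s$.

So every vertex of $V_2$ has exactly $s-2\ge1$ neighbors in $U_1$, and $G[U_2,V_2]$ is complete. As $|V_2|>|U_1|$, some $u\in U_1$ has $s-1$ neighbors in $V_2$. Each vertex of $V_1$ has at least $D+2s-4\ge2s-1$ neighbors in $U_2$. Select $2s-1$ of them for each vertex of $N(u)\cap V_1$. Choose $v_1,\dots,v_{s-1}\in N(u)\cap V_1$ whose selected sets form a sunflower.

If the kernel has fewer than $s$ vertices, then the petals give disjoint transfers of $v_2,\dots,v_{s-1}$. Otherwise $v_2,\dots,v_{s-1}$ form a single copy with $s$ vertices of the kernel and two vertices of $V_2$. In both cases $v_1$ has $s-1$ unused neighbors in $U_2$. These form a further copy with $v_1$, $u$ and $s-1$ neighbors of $u$ in $V_2$. Setting all these copies aside on side 2 gives $|U_1|=|V_1|=L$. This completes the proof of Theorem \ref{main1}.\qed

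\section{Tiling when $\delta_U$ is small}\label{small}

The following statement completes the proof of Theorem \ref{main3}. It does not use Theorem \ref{stability}. Recall that $\lambda=1/(20s^2)$.

\begin{proposition}\label{smallprop}
Let $\delta_U\ge d_1$, $\delta_V\ge d_2$, $d_1+d_2\ge n$ and $\delta_0(s)\le d_1\le\lambda n$. If $G$ cannot be tiled, then some $(d_2/d_1)$-barrier fits $(n,d_1,d_2)$.
\end{proposition}

A \emph{block} of a bipartite graph $F[A,B]$ is a $K_{k,s}$ with $k$ vertices in $A$, for some $1\le k\le s$. A \emph{cover} is a family of disjoint blocks which contains all of $A$.

\begin{lemma}\label{hall}
If $F$ has no cover, then there is a nonempty $S\subseteq A$ such that $|N(S)|\le s|S|$ and $F[S,N(S)]$ has no cover.
\end{lemma}

\begin{proof}
Choose $S\subseteq A$ to maximize $s|S|-|N(S)|$. Every $T\subseteq A\setminus S$ has at least $s|T|$ neighbors outside $N(S)$. By Hall's theorem, $A\setminus S$ is covered by disjoint $s$-stars which avoid $N(S)$.
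\end{proof}

Put $\ep=\lambda^4$, $\gamma=\ep^3$, $\theta=\gamma/(2s^2)$ and $M=\gamma^{-5}Z(s)$. Note that $\delta_0(s)=\gamma^{-8}Z(s)$. We remove blocks one at a time, guided by an exponential potential in the style of \cite{ES}:
\[\Phi(F)=\sum_{u\in A}e^{-\theta(\deg(u)-|A|)}.\]
For $v\in B$ let $x_v=\deg(v)/|A|$. Say that $F$ is \emph{$\alpha$-concentrated} if the vertices with $x_v\le1-\alpha$ are incident with at most $\alpha e(F)$ edges.

\begin{lemma}\label{step}
Suppose that $A\neq\emptyset$, $|B|\le2s|A|$, and all degrees in $A$ are at least $\max\{|A|/2,M\}$. Then we can delete a block without increasing $\Phi$. If $F$ is not $\ep$-concentrated, we can delete one so that $\Phi$ is multiplied by at most $1-\theta\gamma/2$.
\end{lemma}

\begin{proof}
Let $X=\sum_vx_v$ be the average degree in $A$. Then $X\ge M$, $|B|\le4sX$ and $|A|\ge M/(2s)$. If $F$ is $\ep$-concentrated, then at least $s$ vertices have $x_v>1-\ep$. These give a $K_{s,s}$, and deleting it does not increase $\Phi$.

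Suppose that $F$ is not $\ep$-concentrated. Let $\mu$ be the probability measure on $A$ proportional to the terms of $\Phi$, and let $z_v=\mu(N(v))$. Since $\mu$ favors smaller degrees, $\sum_vz_v\le X$. Let $g_v=\min\{1,(1+\ep)x_v\}$, so that $\sum_vg_v\ge(1+\ep^2)X$. Call $v$ \emph{useful} if $x_v\ge\gamma$ and $z_v\le(1-\gamma)g_v$. The other vertices contribute at most
\[2\gamma|B|+X/(1-\gamma)\le(1+10s\gamma)X\le(1+\ep^2/2)X\]
to $\sum_vg_v$. So at least $\ep^2X/2$ vertices are useful, and at least $\gamma M$ of them have the same value $j$ of $\lfloor sx_v\rfloor$. Put $k=\min\{s,j+2\}$. These vertices satisfy $sg_v\le k$.

By averaging, some three vertices of $A$ have at least $(\gamma/2)^3\gamma M\ge Z(s)$ common neighbors among them. If $k\le3$, this gives a $K_{k,s}$. If $k>3$, each of these common neighbors has at least $j|A|/s-3\ge(k-3)|A|/s$ neighbors in the rest of $A$. Then the definition of $Z(s)$ gives a $K_{k-3,s}$, to which we add the three vertices. So there is a $K_{k,s}$ whose part $W\subseteq B$ satisfies $\sum_{v\in W}z_v\le(1-\gamma)k\le k-\gamma$.

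Deleting this block lowers $\deg(u)-|A|$ by $\xi(u)=|N(u)\cap W|-k$. We have $|\xi|\le s$ and $\mathbb E_\mu\xi\le-\gamma$. So $\Phi$ is multiplied by at most
\[\mathbb E_\mu e^{\theta\xi}\le1-\theta\gamma+\theta^2s^2=1-\theta\gamma/2.\qedhere\]
\end{proof}

\begin{lemma}\label{potential}
If $\Phi(F)\le e^{-\theta M}$, then $F$ has a cover.
\end{lemma}

\begin{proof}
Take a counterexample with the fewest vertices. Passing to $F[S,N(S)]$ does not increase $\Phi$, so $|B|\le s|A|$ by Lemma \ref{hall}. All degrees in $A$ are at least $|A|+M$. Now Lemma \ref{step} gives a smaller counterexample.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smallprop}]
\emph{Step 1: reduction to covers.} Let $d=d_1$ and $a=n-d_2\le d$. Each vertex of $V$ has at most $a$ non-neighbors in $U$. So the set $U'$ of vertices of $U$ with more than $n/(4s)$ non-neighbors in $V$ has size at most $4sa\le n/(5s)$. Suppose that $G[U',V]$ has a cover. Any $s$ vertices of $V$ have at least $n-sa$ common neighbors, so the blocks extend greedily to disjoint copies of $K_{s,s}$. These use at most $n/5$ vertices of each part, and Fact \ref{dense} tiles the rest.

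So $G[U',V]$ has no cover. Take $S\subseteq U'$ from Lemma \ref{hall}. Since $N(S)\ne V$, we have $|S|\le a$. Delete edges until all degrees in $S$ equal $d$, and apply Lemma \ref{hall} again. We obtain $F[A,B]$ with no cover, in which all degrees in $A$ equal $d$ and
\[|A|\le a\le d\le|B|\le s|A|.\]

\emph{Step 2: $F$ is $4\ep$-concentrated.} Suppose not. Deleting at most $\ep|A|$ vertices from each part destroys at most $2\ep d|A|$ edges. The resulting graph satisfies the hypotheses of Lemma \ref{step} and is not $\ep$-concentrated. So we can apply that lemma $\lfloor\ep|A|/s\rfloor\ge4\gamma d$ times. At the start $\Phi\le d$. At the end
\[\Phi\le de^{-2\theta\gamma^2d}\le e^{-\theta M},\]
because $\theta\gamma^2d\ge\gamma^4d\ge\sqrt d\ge\ln d$ and $\gamma^2d\ge M$. Lemma \ref{potential} now completes a cover, a contradiction.

\emph{Step 3: finding the barrier.} Let $B_0=\{v:x_v>1-4\ep\}$, $B_1=\{v:x_v\ge\lambda\}$ and $B_2=B\setminus B_1$. Let $A_2$ be the set of vertices of $A$ with at least $\lambda d$ neighbors in $B_2$, and let $A_1=A\setminus A_2$. By Step 2,
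\[|B_1\setminus B_0|\le4\lambda^3d,\qquad\big||B_1|-d\big|\le5\lambda^3d,\qquad|A_2|\le4\lambda^3|A|.\]
Write $|B_1|=L+s-w$ with $s\mid L$ and $1\le w\le s$. Put $y=\max\{0,|A_1|-L\}$, $p=\max\{0,d-|B_1|\}$ and $p'=\min\{p,s\}$. Every vertex of $A$ has at least $p$ neighbors in $B_2$. Also $y\le p+s$, so $y+|A_2|\le10\lambda^3d\le\lambda|A|/2$.

Suppose that $(s-p')y\le s-w$. We construct a cover. First choose $y$ disjoint $p'$-stars from $A_1$ to $B_2$ greedily. At each stage the used leaves are incident with at most $sy\lambda|A|$ edges, and at least $|A|/2$ vertices of $A_1$ are unused. So some unused vertex has at most
\[\lfloor2s\lambda y\rfloor\le\lfloor(p+s)/(10s)\rfloor\le p-p'\]
used neighbors, and we can continue. Extend these stars to disjoint $s$-stars using $(s-p')y\le s-w$ vertices of $B_1$. Then cover $A_2$ greedily by $s$-stars into $B_2$, which is possible as $10s\lambda^3d<\lambda d$.

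At most $L$ vertices of $A_1$ and at least $L$ vertices of $B_1$ remain. Keep $L$ of the latter, and pad the former to size $L$ with dummy vertices joined to all of $B_1$. In this balanced graph, each vertex outside $B_1\setminus B_0$ has at most $2\lambda d$ non-neighbors in the other part. Each of the at most $4\lambda^3d$ vertices of $B_1\setminus B_0$ has degree at least $\lambda|A|/2\ge\lambda d/(2s)$. Cover these vertices greedily by copies of $K_{s,s}$, and tile the rest by Fact \ref{dense}. Discarding the dummy vertices completes a cover of $F$, a contradiction.

Hence $(s-p')y+w>s$, which forces $y\ge1$ and $p=p'<s$. We have $d_1\le L+s-w+p$ and $n-d_2\ge|A|\ge L+y$, which is \eqref{fit} with $q=0$. Take $P=p$ and $Q=\min\{p,1\}$. The second inequality in \eqref{block} could fail only if $y=w=1$ and $p\ge1$, and the first inequality excludes this. Since $d_2/d_1>s-1$, we have found a $(d_2/d_1)$-barrier.
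\end{proof}

\section{Examples when $\delta_U$ is constant}

\begin{proof}[Proof of Theorem \ref{main4}]
If $\delta_U+\delta_V\ge n+\delta_0(s)$, then $\delta(G)\ge\delta_0(s)$. Every barrier has value less than $3s$, so Theorem \ref{CDthm} and Proposition \ref{smallprop} give a tiling. Thus $\sigma(s)\le\delta_0(s)$.

For the lower bound we use the padding construction of \cite[Section 5]{CD}. We may assume $Z(s)>2s$. There are $k\le s$ and a graph $F[A,B]$ with $|A|,|B|\ge Z(s)-1$, all degrees in $B$ at least $k|A|/s$, and no $K_{k,s}$ with $k$ vertices in $A$. Fix $B'\subseteq B$ of size $b=\lfloor(Z(s)-1)/(2s)\rfloor$. By counting edges, at least $|A|/(2s)\ge b$ vertices of $A$ have at least $(k-\frac12)b/s$ neighbors in $B'$. Let $A'$ consist of $\lfloor(k-1)b/s\rfloor+1\le b$ of them. Form $G$ from $F[A',B']$ by enlarging $A'$ and $B'$ to sets $U$ and $V$ of size $n$, and joining $U\setminus A'$ completely to $V$. Then
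\[\delta_U+\delta_V\ge(k-\tfrac12)\frac bs+n-|A'|\ge n+\frac b{2s}-1\ge n+\frac{Z(s)}{4s^2}-2.\]
A copy of $K_{s,s}$ which meets $A'$ has $s$ vertices in $B'$ and at most $k-1$ in $A'$. Since $|A'|>(k-1)b/s$, there is no tiling.

It remains to estimate $Z(s)$, which we do by the usual arguments. Let $|A|,|B|\ge2s^2e^{s/e}$. A random $k$-subset of $A$ lies in a given set of size at least $k|A|/s$ with probability at least $\frac12(k/s)^k\ge\frac12e^{-s/e}$. So some $k$-subset has $s$ common neighbors, and $Z(s)\le\lceil2s^2e^{s/e}\rceil$. Note that $1/e<0.368$.

In the other direction, let $\kappa=0.2784\ldots$ solve $\ln(1/\kappa)=1+\kappa$. Put $k=\lfloor\kappa s\rfloor$, $\pi=(k+1)/s$ and $N=\lfloor\pi^{-ks/(k+s)}\rfloor=e^{\kappa s+O(1)}$. Consider the random bipartite graph with parts of size $N$ and edge probability $\pi$. The expected number of copies of $K_{k,s}$ with $k$ vertices in $A$ is at most $1/(k!\,s!)$. The probability that some degree in $B$ is below $kN/s$ is at most $Ne^{-2N/s^2}$. So $Z(s)>N$ for large $s$.
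\end{proof}

\section{Conclusion}

Three gaps remain. First, suppose that $\delta_V/\delta_U$ tends to a critical ratio $\rho$. Theorem \ref{main3} shows that degree sum $n+f_s(\rho)$ still suffices. Replacing $q$ by $\max\{q-1,0\}$ turns a $\rho$-barrier into a barrier for all slightly larger ratios. So the threshold there is $n+f_s(\rho)$ or $n+f_s(\rho)-1$, and we have not decided which in general.

Second, we have shown that alternative (b) of Theorem \ref{main3} is tight only when $s\ge t!+2$. Extending the construction to smaller $s$ calls for dense $K_{t+1,s-1}$-free graphs, which is an instance of the Zarankiewicz problem.

Third, by Theorem \ref{main4}, finding the exponential growth rate of $\sigma(s)$ is the same problem as finding that of $Z(s)$. For the closely related problem of forcing $K_{s,s}$ at density $\frac12$, the known bounds are also exponentially far apart; see \cite{M}.

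\end{document}
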